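\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dom}{\operatorname{dom}}

\title[Short proofs for $S$-separability]{Short proofs for the density counterpart of the Scheepers property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aurichi, Maesano and Zdomskyy that countable $M$-separable spaces are $S$-separable under the Near Coherence of Filters principle. We also obtain a stronger form of their CH counterexample by tossing coins.
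\end{abstract}

\maketitle

\section{Introduction}

This note concerns three ways of selecting finite sets from dense sets. Suppose that $\la D_n:n\in\w\ra$ is a sequence of dense subsets of a space $X$. We may ask for finite sets $F_n\subset D_n$ such that
\begin{itemize}
\item[$(M)$] each non-empty open set meets some $F_n$;
\item[$(S)$] for any finitely many non-empty open sets, some $F_n$ meets them all;
\item[$(H)$] each non-empty open set meets all but finitely many $F_n$.
\end{itemize}
If the request can always be met, then $X$ is called \emph{$M$-separable} \cite{Sch99}, \emph{$S$-separable} \cite{AMZ}, or \emph{$H$-separable} \cite{BBM}, respectively. These notions correspond to the covering properties of Menger, Scheepers and Hurewicz. The prefix ``$m$'', as in \emph{$mS$-separable} and \emph{$mH$-separable}, means that only decreasing sequences of dense sets are considered.

The Menger and Scheepers properties coincide if $\mathfrak u<\mathfrak g$, see \cite{Zdo05}. Aurichi, Maesano and Zdomskyy showed that for density a weaker hypothesis is enough, namely the principle NCF of Blass and Weiss \cite{BW}, whose consistency is due to Blass and Shelah \cite{BS}. Call a family of subsets of $\w$ \emph{centered} if all its finite subfamilies have infinite intersection. Then NCF reads:
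\begin{quote}
Whenever $\F$ and $\G$ are free filters on $\w$, some non-decreasing surjection $\phi:\w\to\w$ makes $\{\phi[A]:A\in\F\cup\G\}$ centered.
\end{quote}
Our main purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{AMZ}}]\label{main}
(NCF) For a countable space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is $S$-separable;
\item $X$ is $mS$-separable;
\item $X$ is $M$-separable.
\end{enumerate}
\end{theorem}

The proof in \cite{AMZ} assembles a successful selection from local data. It attaches a coherence map to each point and each basic set of an ultrafilter, and collects the fibres of these maps into a triply indexed family of sequences of finite sets. A diagonalization lemma \cite[Lemma~2.2]{AMZ} then provides one function that is large on an entire member of each sequence, and this has to be translated back through the coherence maps.

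We count the selections that \emph{fail} instead. Selections are coded by non-decreasing functions. The point is that $M$-separability prevents the functions failing at a given point, on a given infinite set of indices, from being finitely dominating. Under NCF such a family is dominated by $\mathfrak u$ functions, and since $\mathfrak u<\mathfrak d$, some function fails nowhere. Thus the definition of $\mathfrak d$ replaces the diagonalization lemma and the family of fibres, and no coherence map appears in the topological part of the proof.

The use of an ultrafilter with a small base, and of the neighbourhoods of one point to produce a centered family, comes from \cite{AMZ}. The fact about domination, Lemma~\ref{small} below, is known on the covering side. It is the combinatorial content of a theorem of Miller, Tsaban and Zdomskyy \cite[Theorem~4.1]{MTZ}, and our proof of it is essentially the argument of \cite[Proposition~5.1]{KSZ}. Covers of $\w^\w$ by families that are not finitely dominating were studied in \cite{MST}. Our contribution is the direct reduction of Theorem~\ref{main} to this fact.

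Theorem~\ref{main} fails under CH. By \cite[Theorems~1.3 and~3.1]{AMZ}, there is then a countable regular $mS$-separable space without isolated points which is not $S$-separable. The construction given there uses a selective ultrafilter and a game associated with it. In Section~\ref{sec_ch}, which is independent of Section~\ref{sec_ncf}, we replace both by the strong law of large numbers and get more.

\begin{theorem}\label{ch}
(CH) Some countable zero-dimensional Hausdorff space without isolated points is $mH$-separable but not $S$-separable.
\end{theorem}

Apart from the law of large numbers, the only result we quote without proof is a theorem of Blass \cite[Theorem~14]{Bla86}, also used in \cite{AMZ}: \emph{NCF implies $\mathfrak u<\mathfrak d$, that is, some free ultrafilter on $\w$ has a base of size less than $\mathfrak d$.} Here $\mathfrak d$ is the least size of a set $D\subset\w^\w$ such that every $h\in\w^\w$ lies pointwise below a member of $D$.

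\section{$S$-separability under NCF}\label{sec_ncf}

As in \cite{AMZ}, we prove a version of $(3)\Rightarrow(1)$ with a filter as a parameter.

\begin{definition}[{\cite[Definition~2.1]{AMZ}}]
For a free filter $\G$ on $\w$, the notions of \emph{$S_\G$-separable} and \emph{$mS_\G$-separable} spaces are obtained by replacing $(S)$ with the request that $\{n:U\cap F_n\neq\emptyset\}\in\G$ for each non-empty open $U$.
\end{definition}

Since filters are closed under finite intersections, $S_\G$-separable spaces are $S$-separable.

Let $\G$ be a free ultrafilter with a base $\B$ of size $\kappa<\mathfrak d$; note that $\kappa$ is infinite. Call $H\subset\w^\w$ \emph{small} if there is a set of at most $\kappa$ functions such that every $h\in H$ lies pointwise below one of them. A union of $\kappa$ small sets is small. The set of all non-decreasing functions is not small, because $\kappa<\mathfrak d$. We write $[h<g]$ for $\{n:h(n)<g(n)\}$.

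\begin{lemma}\label{small}
(NCF) Let $H\subset\w^\w$ consist of non-decreasing functions. If $\{[h<g]:h\in H\}$ is centered for some $g\in\w^\w$, then $H$ is small.
\end{lemma}

\begin{proof}
Apply NCF to $\G$ and a free filter containing all the sets $[h<g]$. The fibres of the resulting map partition $\w$ into finite intervals. For $C\in\B$ and $n\in\w$, let $g_C(n)$ be the maximum of $g$ on the first of these intervals that lies above $n$ and meets $C$.

Let $h\in H$. The union of the intervals meeting $[h<g]$ intersects every member of $\G$, so it belongs to $\G$ and contains some $C\in\B$. Hence the interval defining $g_C(n)$ contains a point $m\in[h<g]$, and
$$h(n)\leq h(m)<g(m)\leq g_C(n).$$
So the $\kappa$ functions $g_C$ witness that $H$ is small.
\end{proof}

\begin{proposition}\label{prop}
(NCF) If a free ultrafilter $\G$ has a base $\B$ of size $\kappa<\mathfrak d$, then every countable $M$-separable space $X$ is $S_\G$-separable.
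\end{proposition}

\begin{proof}
Assume that $X\subset\w$ as a set, and let $\la D_n:n\in\w\ra$ be a sequence of dense sets. Each $h\in\w^\w$ codes the finite sets $F^h_n=\{x\in D_n:x<h(n)\}$. For $x\in X$ and $B\in\B$, let $H(x,B)$ be the set of those non-decreasing $h$ for which some open neighbourhood of $x$ misses $\bigcup_{n\in B}F^h_n$.

We check that $H(x,B)$ is small. Split $B$ into infinitely many infinite pieces, and apply $M$-separability to the sets $D_n$ indexed by each piece. This gives $g\in\w^\w$ such that every non-empty open set meets $F^g_n$ for infinitely many $n\in B$. Given $h_0,\dots,h_k\in H(x,B)$, intersect the corresponding neighbourhoods of $x$. For infinitely many $n\in B$ this intersection meets $F^g_n$ while missing every $F^{h_i}_n$, and such $n$ belong to $\bigcap_{i\leq k}[h_i<g]$. Thus Lemma~\ref{small} applies.

There are at most $\kappa$ pairs $\la x,B\ra$, so some non-decreasing $h$ lies in no $H(x,B)$. This means that for each non-empty open $U$ the set $\{n:U\cap F^h_n\neq\emptyset\}$ meets every $B\in\B$. Hence it belongs to $\G$.
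\end{proof}

\noindent\textit{Proof of Theorem~\ref{main}.}
Proposition~\ref{prop} and Blass's theorem give $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is trivial. For $(2)\Rightarrow(3)$ we recall the argument behind \cite[Lemma~2.1]{GS}. Given dense sets $D_n$, use $(2)$ to find finite sets $K_n\subset\bigcup_{m\geq n}D_m$ with dense union. The finite sets $F_m=D_m\cap\bigcup_{n\leq m}K_n$ have the same union.
\hfill$\Box$

\section{An $mH$-separable space that is not $S$-separable under CH}\label{sec_ch}

An $mH$-separable space is $mS_\G$-separable for every free filter $\G$, so Theorem~\ref{ch} contains both \cite[Theorem~1.3]{AMZ} and its refinement \cite[Theorem~3.1]{AMZ}. We keep their plan of defeating each selection by a new pair of complementary clopen sets. The two kinds of thin sequences below correspond to their ``height'' and ``width'' cases, and a similar passage to subsequences occurs in work of Dow and Pecoraro \cite{DP}. Halving countably many sets at once by a random choice is a standard device.

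\medskip
\noindent\textit{Proof of Theorem~\ref{ch}.}
Let $X$ be the union of pairwise disjoint countable dense sets $E_k\subset2^\w$, $k\in\w$. We shall define colourings $c_\alpha:X\to2$ for $\alpha<\w_1$, starting with $c_n(x)=x(n)$ for $n\in\w$. The letters $s,t$ denote finite partial functions from $\w_1$ to $2$, and
$$U_s=\{x\in X:c_\alpha(x)=s(\alpha)\text{ for all }\alpha\in\dom s\}.$$

Call an injective sequence in $X$ \emph{thin} if its terms lie all in one $E_k$, or in pairwise different sets $E_k$. Every injective sequence has a thin subsequence. Using CH, list the thin sequences as $\la y^\alpha_j:j\in\w\ra$ and the elements of $\prod_k[E_k]^{<\w}$ as $\la F^\alpha_k:k\in\w\ra$, where $\w\leq\alpha<\w_1$. For these $\alpha$ we choose $c_\alpha$ recursively so that
\begin{itemize}
\item[$(a)$] $c_\alpha$ is constant on each $F^\alpha_k$;
\item[$(b)$] $U_s\cap E_k$ is infinite whenever $k\in\w$ and $\dom s\subset\alpha+1$;
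\item[$(c)$] $\{j:y^\beta_j\in U_s\}$ has asymptotic density $2^{-|s|}$ whenever $\w\leq\beta\leq\alpha$ and $\dom s\subset[\beta,\alpha]$.
\end{itemize}

At stage $\alpha$, conditions $(b)$ and $(c)$ already hold for those $s$ with $\alpha\notin\dom s$. Define $c_\alpha$ by independent tosses of a fair coin, one toss for each set $F^\alpha_k$ and one for each remaining point. Then $(a)$ holds. Within a single $E_k$, and along any thin sequence, all but finitely many points get their colours from distinct tosses. Therefore, for $s$ as in $(b)$ with $\alpha\notin\dom s$, almost surely both colours occur infinitely often in $U_s\cap E_k$. Likewise, for $s$ as in $(c)$ with $\alpha\notin\dom s$, the strong law of large numbers shows that almost surely each colour of $y^\beta_j$ occurs with relative density $1/2$ in $\{j:y^\beta_j\in U_s\}$. There are only countably many requirements, so some outcome satisfies them all. This completes the recursion.

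Give $X$ the topology with the clopen base $\{U_s\}$. It is Hausdorff because the $c_n$ separate points. By $(b)$ it has no isolated points and each $E_k$ is dense. By $(a)$ no $F^\alpha_k$ meets both of the non-empty open sets $c_\alpha^{-1}(0)$ and $c_\alpha^{-1}(1)$, so $X$ is not $S$-separable.

Now let $\la D_n:n\in\w\ra$ be a decreasing sequence of dense sets. For each $s$ the sets $U_s\cap D_j$ are infinite, so there is an injective sequence whose $j$-th term lies in $U_s\cap D_j$. Its subsequences have the same property, since the $D_j$ decrease. Hence there is $\beta(s)$ such that
$$y^{\beta(s)}_j\in U_s\cap D_j\quad\text{for all }j\in\w.$$
By closing off, find an infinite $\gamma<\w_1$ such that $\beta(s)<\gamma$ whenever $\dom s\subset\gamma$. List these $s$ as $\la s_i:i\in\w\ra$ and put
$$L_n=\{y^{\beta(s_i)}_j:i\leq n,\ n\leq j<2n\}\in[D_n]^{<\w}.$$
Every basic open set has the form $U_{s_i}\cap U_t$ with $\gamma\cap\dom t=\emptyset$. By $(c)$ the set $\{j:y^{\beta(s_i)}_j\in U_t\}$ has positive asymptotic density, so it meets $[n,2n)$ for all large $n$. Thus $U_{s_i}\cap U_t$ meets $L_n$ for all large $n$, and $X$ is $mH$-separable.
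\hfill$\Box$

\end{document}
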